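\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the classification of CMC foliations of
$\R^3$ and $\esf^3$ with countably many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros proved that the leaves of a weak CMC foliation of
$\R^3$ or $\esf^3$ with a closed countable singular set lie in planes and
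round spheres. We give a short proof from classical results. It uses no
removable singularity theorem for laminations and no curvature estimate for
embedded disks. An isolated singularity is removed by studying the leaves
that narrowly miss it, and the global statement follows by refilling
maximal round regions with parallel surfaces.
\end{abstract}

\section{Introduction.}

Throughout this paper $X$ is either $\R^3$ or the unit sphere
$\esf^3\subset\R^4$. A {\it CMC foliation} of an open subset of $X$ is a
codimension-one foliation, with charts of class $C^0$, whose leaves are
smooth surfaces of constant mean curvature. The constant may depend on the
leaf. Parallel planes give an example in $\R^3$, and concentric spheres give
one in the complement of a point. In a {\it weak} CMC foliation
(Definition~\ref{defweak}) the leaves may touch but may not cross. Our
purpose is to give a simple proof of the following result of Meeks, P\'erez
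and Ros~\cite[Theorems 1.1, 6.1 and 6.7]{mpr}.

\begin{theorem}\label{main}
Let $\cS\subset X$ be closed and countable, and let $\cF$ be a CMC foliation
or a weak CMC foliation of $X-\cS$. Then:
\begin{enumerate}
\item Each leaf of $\cF$ lies in a plane or in a round sphere.
\item If $\cS$ is empty, then $X=\R^3$ and $\cF$ consists of parallel planes.
\item As a weak CMC foliation, $\cF$ extends across all but at most two
points of $\cS$.
\end{enumerate}
\end{theorem}

For foliations of $\R^3$, item 2 is due to Meeks~\cite{me}. Sampaio and da
Silva~\cite{ss} recently showed that smooth nonsingular CMC foliations of
$\R^n$ are minimal for all $n$. Isolated center singularities were studied
by Ye~\cite{ye}, and finite singular sets in $\R^3$ were treated
in~\cite{handbook}.

The proof in~\cite{mpr} rests on a Local Removable Singularity Theorem for
laminations of constant mean curvature. That theorem depends on its minimal
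case and on the structure of minimal laminations with quadratic curvature
decay, both from~\cite{local}, and on results of Allard, Harvey--Lawson and
Gr\"uter. To cover $C^0$ foliations, \cite{mpr} also invokes the curvature
estimates of Meeks and Tinaglia~\cite{mt}. We use none of these results, and
we do not reprove the theorems of~\cite{mpr} on laminations or on general
three-manifolds. All that we need about singularities is the next statement,
which we prove directly (compare~\cite[Theorem 7.1]{mpr}). Here $B(p,R)$ is
an open metric ball of $X$.

\begin{theorem}\label{isol}
Let $\cF$ be a weak CMC foliation of $B(p,R)-\{p\}$, with $R\leq 1$.
\begin{enumerate}
\item If the mean curvature of the leaves is bounded near $p$, then $\cF$
extends across $p$ as a weak CMC foliation.
\item A leaf contained in $B(p,r)$ for some $r<R$ lies in a round sphere.
\end{enumerate}
\end{theorem}

There are three simplifications, and each exploits the fact that the leaves
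fill space. First, some leaves narrowly miss the puncture. Their curvature
is bounded for an elementary reason, and they force the tangent planes of
all other leaves to converge at $p$. Second, we replace the foliation of
each maximal round region by parallel surfaces. After this change the mean
curvature is bounded near the singular point that has to be removed, and one
application of Baire's theorem proves item 1 of Theorem~\ref{main} in both
ambient spaces. Third, the leaves of a $C^0$ CMC foliation almost minimize
area, so De Giorgi's regularity theory bounds their curvature. Apart from
that theory and the maximum principle and interior estimates for elliptic
equations, we quote only theorems of Alexandrov, Hopf, and Fischer-Colbrie
and Schoen.

Several ideas are borrowed. The results of Sections~\ref{secstab}
and~\ref{secest}, and the ideas of their proofs, are due to Meeks, P\'erez
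and Ros~\cite{handbook,limit,local,mpr}; we include short proofs of the cases
we need. The minimal case of Lemma~\ref{stab} was also found by Colding and
Minicozzi~\cite{cm}. The use of Alexandrov's theorem, of maximal families of
spheres, of Baire's theorem, and of the two limits of a spiraling leaf comes
from~\cite{mpr}. The convexity of $|x|^2$ on leaves is used
in~\cite{local}. The tilting argument in Assertion~\ref{touch} is of the kind
used by Caffarelli, Li and Nirenberg~\cite{cln}, and moving planes are used
to prove smoothness in~\cite{hhw}. Section~\ref{secreg} adapts Solomon's
idea~\cite{so} of obtaining regularity of minimal foliations from area
minimization.

Section~\ref{secstab} treats stable surfaces, Section~\ref{secweak} collects
the basic properties of weak CMC foliations, and Section~\ref{secest} settles
the nonsingular case. Theorem~\ref{isol} is proved in Section~\ref{secisol},
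and Theorem~\ref{main} is proved for weak CMC foliations in
Section~\ref{secmain}. Section~\ref{secreg} shows that every CMC foliation is
a weak one.

\section{Stable surfaces that are complete away from a point.}
\label{secstab}

Let $\kappa\in\{0,1\}$ be the curvature of $X$. For an immersed surface we
denote by $\sigma$ the second fundamental form, by $K$ the Gaussian
curvature, and by $H$ the mean curvature with respect to a unit normal $N$,
so that the mean curvature vector is $2HN$. A surface immersed in an open
set $U\subset X$ is {\it complete in $U$} if each of its paths of finite
length that stays in a compact subset of $U$ converges in the surface.

\begin{lemma}\label{stab}
Let $x\colon M\to X-\{p\}$ be a CMC immersion of a simply connected surface,
complete in $X-\{p\}$. Suppose that
\begin{equation}\label{eqstab}
\int_M(|\sigma|^2+2\kappa)f^2\leq\int_M|\nabla f|^2
\qquad\mbox{for all }f\in C^\infty_0(M).
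\end{equation}
Then $X=\R^3$ and $\sigma=0$.
\end{lemma}

\begin{proof}
Work in $\R^3$ or $\R^4$, and put $y=x-p$ and $\rho=|y|$. The vector
$\Delta x$ is normal to $M$ and $|\Delta x|^2=4(H^2+\kappa)$, so
\[
\Delta\log\rho=\frac{2|y^\perp|^2}{\rho^4}
+\frac{\langle\Delta x,y^\perp\rangle}{\rho^2}
\geq-\frac{|\Delta x|^2}{8}=-\frac{H^2+\kappa}{2}.
\]
Since $K=\kappa+2H^2-\frac12|\sigma|^2$, we get
$K+\Delta\log\rho\geq-\frac12|\sigma|^2$. Let $g$ be the induced metric and
$\tilde g=\rho^{-2}g$. The metric $\tilde g$ is complete, because $\log\rho$
is bounded along any path of finite $\tilde g$-length. Its curvature is
$\tilde K=\rho^2(K+\Delta\log\rho)$, so (\ref{eqstab}) shows that
$-\tilde\Delta+\tilde K$ is a nonnegative operator.

By Fischer-Colbrie and Schoen~\cite[Theorems 1 and 2]{fs}, no complete
conformal metric on the unit disk has this property. Thus $M$ is conformally
a sphere or a plane. In both cases there are $f_j\in C_0^\infty(M)$ tending
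to $1$ locally uniformly with $\int|\nabla f_j|^2\to0$. Now (\ref{eqstab})
gives $|\sigma|^2+2\kappa=0$.
\end{proof}

\section{Weak CMC foliations.}
\label{secweak}

The following is the definition of~\cite{mpr}, with the completeness of the
leaves made explicit.

\begin{definition}\label{defweak}
A {\it weak CMC foliation} of an open set $U\subset X$ is a collection of
connected immersed CMC surfaces, called {\it leaves}, such that:
\begin{enumerate}
\item The leaves are complete in $U$, and their union is $U$.
\item Leaves do not cross: wherever two pieces of leaves meet, each lies
locally on one side of the other.
\item The function $|\sigma|$ is bounded on each compact subset of $U$,
uniformly over all leaves.
\end{enumerate}
\end{definition}

CMC surfaces are analytic. We identify a weak CMC foliation with the set of
germs of its leaves, and the leaves with the connected components of this
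set. The notion is then local. Two weak CMC foliations of $U$ that agree
outside a closed countable set coincide, by analyticity. Consequently a weak
CMC foliation of $X-\cS$, with $\cS$ closed and countable, has a unique
maximal extension. The points of $\cS$ across which it does not extend form
its {\it singular set}.

Let $v$ be the signed height of a connected piece of a leaf over another
leaf. Then {\it $v$ does not change sign.} Indeed, if $v\not\equiv0$, the
closures of $\{v>0\}$ and $\{v<0\}$ cover the piece by analyticity, and they
are disjoint by condition 2.

By conditions 1 and 3, near a point $x\in U$ the leaves are locally graphs of
uniform size over their tangent planes, with uniform $C^2$ bounds. As they
never meet transversally, their tangent planes form a continuous plane field
on $U$. Hence, in suitable coordinates, there are a disk $D_0$ and a
neighborhood $V$ of $x$ such that each germ of a leaf at a point of $V$
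extends to a graph over $D_0$. We call these graphs {\it plaques} and
identify them with their graphing functions. They are totally ordered, and
they satisfy uniform elliptic estimates of every order.

\begin{lemma}\label{plaque}
A limit of plaques that meets $V$ is a plaque. Each plaque is a limit of
other plaques, both from above and from below.
\end{lemma}

\begin{proof}
Let $w$ be a plaque, or a limit of plaques that meets $V$. It is comparable
with every plaque. Let $w^+$ be the infimum of the plaques $u\geq w$ with
$u\neq w$; this is a CMC graph. If $w^+\neq w$, then $w^+>w$ on a dense set,
so some point of $V$ lies strictly between the two graphs. The plaque through
that point contradicts the definition of $w^+$. The same holds from below, so
there are plaques $u_k\searrow w$ and $u_k'\nearrow w$, all different from
$w$. By Baire's theorem there is a point $(z,w(z))\in V$ with
$u_k'(z)<w(z)<u_k(z)$ for all $k$. A plaque through this point lies between
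$u_k'$ and $u_k$ for all $k$, so it equals $w$.
\end{proof}

The uniform estimates have two further standard consequences.

\smallskip\noindent
{\it Monodromy.} Suppose that plaques $P_k$ converge to a plaque of a leaf
$L$, and let $D$ be a compact simply connected domain in the universal cover
of $L$. For large $k$, continuation of $P_k$ in its leaf gives a normal graph
over $D$, whose graphing function $v_k$ tends smoothly to zero.

\smallskip\noindent
{\it Compactness.} Consider weak CMC foliations of open sets in rescaled
copies of $X$. Suppose that, in coordinates, these sets exhaust an open set
$U\subset\R^3$, the metrics converge smoothly to the Euclidean one, and
$|\sigma|$ is locally uniformly bounded. Then a subsequence converges to a
weak CMC foliation of $U$, whose germs are the limits of germs of leaves. To
see this, apply the Arzel\`a--Ascoli theorem to the families of plaques in
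countably many neighborhoods, and note that limits of ordered graphs are
ordered.

\section{The curvature estimate and the nonsingular case.}
\label{secest}

\begin{lemma}\label{flat}
Let $L$ be a leaf of a weak CMC foliation, and suppose that $L$ is complete
in $X-\{p\}$. Let $P$ be a plaque of $L$, and orient the plaques near $P$ by
one of the two local normal fields $N$. Suppose that $P$ is a limit of
plaques $P_k\neq P$ that lie on the side to which $N$ points and satisfy
$H(P_k)\leq H(P)$. Then $X=\R^3$ and $L\cup\{p\}$ contains a plane.
\end{lemma}

\begin{proof}
Take $D$ and $v_k$ as in the monodromy statement. Then $v_k\geq0$ and
$v_k\not\equiv0$. Subtracting the two mean curvature equations gives
\[
\dv(a_k\nabla v_k)+\langle b_k,\nabla v_k\rangle+c_kv_k
=2H(P_k)-2H(P)\leq0,
\]
where $a_k$ is symmetric, and $a_k\to I$, $b_k\to0$,
$c_k\to|\sigma|^2+2\kappa$ uniformly on $D$. By the strong maximum principle,
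$v_k>0$ in the interior of $D$. For $f$ supported there, multiply by
$f^2/v_k$, integrate by parts and complete the square:
\[
\int c_kf^2\leq\int\langle a_k\xi_k,\xi_k\rangle,
\qquad \xi_k=\nabla f-\tfrac12fa_k^{-1}b_k .
\]
Letting $k\to\infty$, we obtain (\ref{eqstab}) on the universal cover of $L$.
Lemma~\ref{stab} and completeness finish the proof.
\end{proof}

\begin{corollary}\label{max}
If a leaf of a weak CMC foliation of $X$ or of $X-\{p\}$ maximizes $|H|$
among all leaves, then $X=\R^3$ and this leaf lies in a plane.
\end{corollary}

\begin{proof}
Delete a point from $X$ if necessary, choose $N$ so that $H\geq0$ on the
leaf, and apply Lemmas~\ref{plaque} and~\ref{flat}.
\end{proof}

\begin{proposition}\label{est}
There is a constant $C$ such that, for every weak CMC foliation of a ball
$B(x,r)\subset X$ (with $r\leq1$ if $X=\esf^3$), all leaves through $x$
satisfy $|\sigma|(x)\leq C/r$.
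\end{proposition}

\begin{proof}
Otherwise there are foliations of balls $B(x_k,r_k)$ with
$r_k|\sigma|(x_k)\to\infty$. Put $s_k(y)=r_k/2-d(y,x_k)$. Choose a point
$y_k$ of a leaf where $s_k|\sigma|$ is at least half of its supremum over
$B(x_k,r_k/2)$, and let $\lambda_k=|\sigma|(y_k)$. Then
$\lambda_ks_k(y_k)\to\infty$, and $|\sigma|\leq4\lambda_k$ on
$B(y_k,s_k(y_k)/2)$. Rescaling by $\lambda_k$ about $y_k$, we obtain in the
limit a weak CMC foliation of $\R^3$ with $|\sigma|\leq4$ and with a nonflat
leaf.

Let $H_0$ be the supremum of $|H|$ over its leaves. If $H_0=0$, the nonflat
leaf contradicts Corollary~\ref{max}. If $H_0>0$, translate the foliation so
that leaves with $|H|\to H_0$ pass through the origin, and take another
limit. This limit has a leaf on which $|H|=H_0$ is maximal, again
contradicting Corollary~\ref{max}.
\end{proof}

\begin{corollary}\label{nonsing}
Every weak CMC foliation of $\R^3$ consists of parallel planes, and $\esf^3$
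has no weak CMC foliation.
\end{corollary}

\begin{proof}
In $\R^3$, let $r\to\infty$ in Proposition~\ref{est}. In $\esf^3$, some leaf
would maximize $|H|$ by compactness and Lemma~\ref{plaque}, contrary to
Corollary~\ref{max}.
\end{proof}

\section{Proof of Theorem~\ref{isol}.}
\label{secisol}

We use Euclidean or stereographic coordinates $x=(z,x_3)\in\R^2\times\R$
centered at $p=0$. A graph $x_3=w(z)$ of constant mean curvature $H$ in $X$
solves
\begin{equation}\label{eqcmc}
\dv\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}=F_H(z,w,\nabla w),
\end{equation}
where $F_H$ is smooth in all variables, including $H$. Solutions of class
$C^1$ in the weak sense are smooth, and bounds on $H$ and $\nabla w$ give
interior estimates of all orders.

\subsection*{Proof of item 1.}

Here geodesics and second fundamental forms refer to the Euclidean metric of
the coordinates. This changes $|\sigma|$ only by a bounded factor and a
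bounded term. By Proposition~\ref{est}, $|x||\sigma|$ is bounded near $0$.
Hence for any $\lambda_k\to\infty$, a subsequence of the dilated foliations
$\lambda_k\cF$ converges to a weak CMC foliation of $\R^3-\{0\}$, which we
call a {\it blow-up}. Its leaves are minimal, because $H$ is bounded. By
Corollary~\ref{max} they are planes, possibly punctured at $0$, and these
planes are parallel because they do not cross. Since this holds for every
sequence $\lambda_k$,
\begin{equation}\label{eqsmall}
|x|\,|\sigma|(x)\to0\quad\mbox{as }x\to0,\mbox{ uniformly over all leaves.}
\end{equation}
Fix $r>0$ such that $|x||\sigma|\leq\frac12$ for $0<|x|\leq2r$.

\begin{assertion}\label{miss}
Let $y_k\to0$, where $y_k$ is a critical point of $|x|^2$ on a leaf $L_k$.
For large $k$, the closed intrinsic balls $D_k\subset L_k$ of center $y_k$
and radius $r$ are compact, and $|\sigma|$ is bounded on them independently
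of $k$.
\end{assertion}

\begin{proof}
Assume $|y_k|<r$. Along a unit speed geodesic $\gamma$ of $L_k$ starting at
$y_k$, and for $t\leq r$, we have
$(|\gamma|^2)''=2+2\langle\gamma,\gamma''\rangle\geq1$. Therefore
\begin{equation}\label{eqconv}
|\gamma(t)|^2\geq|y_k|^2+t^2/2 .
\end{equation}
These geodesics thus stay away from $0$ and are defined up to time $r$, so
$D_k$ is compact.

Let $\mu_k$ be the maximum of $|\sigma|$ on $D_k$, attained at $q_k$, and
suppose that $\mu_k\to\infty$ along a subsequence. Then $q_k\to0$, so
$\mu_kq_k\to0$ by (\ref{eqsmall}). By (\ref{eqconv}), the intrinsic distance
from $q_k$ to $y_k$ tends to zero, so $q_k$ stays away from $\partial D_k$.
The surfaces $\mu_kD_k$ have $|\sigma|\leq1$, with equality at $\mu_kq_k$.
Disks of a fixed size around these points subconverge smoothly to a disk
through $0$ with $|\sigma|(0)=1$. But by (\ref{eqsmall}) this disk is flat
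away from $0$, a contradiction.
\end{proof}

\begin{assertion}\label{tangent}
The tangent planes of $\cF$ at $x$ have a limit as $x\to0$.
\end{assertion}

\begin{proof}
Consider a blow-up whose planes are orthogonal to a unit vector $e$. On the
plane $\langle x,e\rangle=1$, the function $|x|^2$ has a strict minimum at
$e$. Hence there are critical points $y_k\to0$ as in Assertion~\ref{miss}
whose tangent planes tend to $e^\perp$. By that assertion, the leaves contain
graphs of a fixed size around the $y_k$, with uniformly bounded curvature. A
second blow-up, with $e'\neq\pm e$, would give a second such sequence of
graphs. For large $k$ the two graphs would intersect transversally, which is
impossible. So all blow-ups coincide. Given any $x_k\to0$, take
$\lambda_k=1/|x_k|$ to see that the tangent planes at $x_k$ tend to
$e^\perp$.
\end{proof}

Rotate so that the limit plane is horizontal. Choose $\delta>0$ so that all
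tangent planes in $\{|z|\leq\delta,\ |x_3|\leq\delta\}-\{0\}$ have slope at
most $1/10$.

\begin{assertion}\label{graph}
Each germ of a leaf at a point $x=(z_0,x_3)$ with $0<|x|<\delta/2$ extends to
a smooth CMC graph over $\{|z|<\delta\}$.
\end{assertion}

\begin{proof}
Lift the segment from $z_0$ to $0$ into the leaf. The lift tends to a point
$(0,a)$ with $|a|<0.55\,\delta$. If $a\neq0$, the lift converges in the leaf,
and we obtain the graph by lifting all rays from there.

Suppose that $a=0$, and use polar coordinates $(\rho,\theta)$ with $z_0$ on
the ray $\theta=\theta_0$. The lift of this ray has height at most $\rho/10$
in absolute value. Lifting circular arcs, we continue it to a function
$w(\rho,\theta)$ for $0<\rho<\delta$ and $|\theta-\theta_0|\leq\pi$, with
$|w|\leq(1+\pi)\rho/10$. Integration along rays improves this bound to
$|w|\leq\rho/10$. By iteration, $w$ is defined for all $\theta\in\R$ and
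satisfies the improved bound.

Since leaves do not cross, $w(\rho,\theta+2\pi)-w(\rho,\theta)$ does not
change sign. The monotone limits
\[
w^\pm(\rho,\theta)=\lim_{j\to\pm\infty}w(\rho,\theta+2\pi j)
\]
are single-valued solutions of (\ref{eqcmc}) on the punctured disk, with the
same $H$, and $w$ lies between them. Both $w^\pm$ and, by
Assertion~\ref{tangent}, $\nabla w^\pm$ tend to zero at the origin. So
$w^\pm$ are $C^1$ weak solutions on the whole disk, and hence are smooth.
They are ordered and touch at the origin, so $w^+=w^-=w$ by the strong
maximum principle.
\end{proof}

The graphs of Assertion~\ref{graph} are ordered, and by interior estimates
they have uniformly bounded curvature near $0$. One of them passes through
$0$: take a limit of graphs through points tending to $0$ and use
Lemma~\ref{plaque}. These graphs define the desired extension.\qed

\subsection*{Proof of item 2.}

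We use Alexandrov's theorem~\cite{al}: a compact, connected, embedded CMC
surface in $\R^3$ or in an open hemisphere of $\esf^3$ is a round sphere. Let
$L\subset B(p,r)$ be a leaf.

The punctured ball is simply connected, so $\cF$ has a continuous unit normal
field. With respect to it all plaques of $L$ have the same mean curvature.
Distinct plaques of $L$ are therefore disjoint, by the maximum principle. If
infinitely many of them accumulated at a point other than $p$, their limit
would belong to a leaf $L'\subset\overline L$, complete in $X-\{p\}$. By
Lemma~\ref{flat}, $L'$ would be an unbounded surface in $\R^3$, which is
absurd. Thus $L$ is properly embedded in $X-\{p\}$, and it separates this
simply connected manifold into two components. Let $\Omega$ be the one
contained in $B(p,r)$.

If $p\notin\overline L$, Alexandrov's theorem applies. So assume that
$\partial\Omega=L\cup\{p\}$. We will prove by reflection that $\overline L$
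is smooth at $p$. The only new case in the reflection argument is a first
contact at $p$, and the next assertion deals with it.

\begin{assertion}\label{touch}
Let $\Omega'\subset\Omega$ be an open set which, near $p$, is one side of a
smooth surface $\Sigma$ through $p$. Suppose that $\Sigma$ and $L$ have the
same constant mean curvature with respect to the inner normals. Then $\Sigma$
meets $L$.
\end{assertion}

\begin{proof}
Suppose not. For small $\delta$, the set
$Q=\overline{\Omega'}\cap\overline B(p,\delta)$ is a slightly deformed
half-ball, and $Q-\{p\}\subset\Omega$. Let $\tau_s$ be the translations of
$X$ along the geodesic that leaves $p$ in the direction of the inner normal
of $\Sigma$. Fix a small $\eta>0$. If $\Phi$ is the identity, then
\[
\tau_\eta\Phi(Q)\subset\Omega,\qquad
\tau_s\Phi(Q\cap\partial B(p,\delta))\subset\Omega,\qquad
p\notin\tau_s\Phi(Q)\qquad\mbox{for }0<s\leq\eta .
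\]
The same holds for every rotation $\Phi$ about $p$ close to the identity, by
compactness and because $\tau_{-s}(p)$ leaves $\Phi(\Sigma)$ transversally.

Decrease $s$ from $\eta$. A first contact of $\tau_s\Phi(Q)$ with
$\partial\Omega$ at some $s>0$ would be a tangency of $L$ with the interior
of the disk $\tau_s\Phi(\Sigma\cap Q)$, with equal inner normals. By the
maximum principle the whole disk would lie in $L$, although its boundary lies
in $\Omega$. So there is no such contact, and $L$ misses the interior of
$\Phi(Q)$ for all these $\Phi$. Taking $e_3$ as the outer normal of $\Sigma$
at $p$, we conclude that near $0$ the surface $L$ lies in a cone
$\{x_3\geq c|x|\}$ with $c>0$.

For large $m$, consider $\psi=|x|^{1/2}-mx_3$ on the compact set
$\overline L\cap\{|x|\leq(mc)^{-2}\}$. It vanishes at $0$, is positive at
points of $L$ near $0$, and is nonpositive where $|x|=(mc)^{-2}$. So it has a
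local maximum on $L$ at a point where $m\leq c^{-1}|x|^{-1/2}$. The Euclidean
mean curvature of $L$ is bounded. Hence, at that point and for the Euclidean
induced metric,
\[
0\geq\Delta\psi\geq\tfrac14|x|^{-3/2}-C\big(|x|^{-1/2}+m\big)
\geq|x|^{-1/2}\big(\tfrac14m^2c^2-C'\big),
\]
with $C,C'$ independent of $m$. This is false for large $m$.
\end{proof}

Fix an oriented geodesic through $p$. Let $\Pi_t$ be the totally geodesic
surface orthogonal to it at signed distance $t$ from $p$. The $\Pi_t$ foliate
$\R^3$, or the open hemisphere centered at $p$. Let $\Omega_t^*$ be the
mirror image in $\Pi_t$ of the part of $\Omega$ beyond $\Pi_t$, and put
\[
t_0=\inf\{t>0:\Omega_s^*\subset\Omega\mbox{ for all }s\geq t\}.
\]
If $t_0=0$ for every oriented geodesic, then $\Omega$ is symmetric in every
totally geodesic surface through $p$. Then $L$ is a sphere centered at $p$,
contrary to $p\in\overline L$. So we may assume $t_0>0$.

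The part of $\partial\Omega$ on or beyond $\Pi_{t_0}$ is smooth, so the usual
alternative holds. Either $L$ meets $\Pi_{t_0}$ orthogonally somewhere, or
the mirror image of the part of $L$ strictly beyond $\Pi_{t_0}$ touches
$\partial\Omega$. In the second case it touches $L$, by
Assertion~\ref{touch}. The boundary or interior maximum principle now shows
that $L$ and its mirror image $L^*$ share an open set. Let $p^*\neq p$ be the
mirror image of $p$. In $X-\{p,p^*\}$ both $L$ and $L^*$ are closed,
connected, analytic surfaces, so they coincide there. Thus $\overline L$ is
symmetric in $\Pi_{t_0}$. It is smooth at $p^*$, hence also at $p$, and
Alexandrov's theorem shows that it is a round sphere.\qed

\section{Proof of Theorem~\ref{main}.}
\label{secmain}

By Proposition~\ref{reg} below, we may assume that $\cF$ is a weak CMC
foliation. Item 2 is Corollary~\ref{nonsing}.

Call a leaf {\it round} if it lies in a plane or a round sphere $\Sigma$. It
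then equals $\Sigma-\cS$, and we denote it simply by $\Sigma$. Two distinct
round leaves have at most one common point, since otherwise they would cross
along a circle or a line. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $W,W'$ are open sides of round leaves and
$\overline W\cup\overline{W'}\neq X$, then $W$ and $W'$ are nested or
disjoint.
\end{itemize}

\subsection*{Proof of item 1.}

Suppose that $L_0$ is a leaf that is not round. If $\Sigma$ is a round leaf,
then $L_0$ lies in the closure of one side of $\Sigma$, and
$L_0\cap\Sigma$ is nowhere dense in $L_0$. Let $W_\Sigma$ be the other open
side. By $(*)$, any two of the sets $W_\Sigma$ are nested or disjoint. Let
$\cW$ be the family of connected components of their union. Each $W\in\cW$ is
an increasing union of sets $W_\Sigma$ and misses $L_0$. So it is a ball or,
in $\R^3$, possibly a half-space or the exterior of a ball. Its boundary is a
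round leaf, by Lemma~\ref{plaque}. Since the members of $\cW$ are disjoint, a
volume comparison gives:
\begin{itemize}
\item[$(**)$] For each $r>0$, a bounded set meets only finitely many members
of $\cW$ that are not balls of radius less than $r$.
\end{itemize}

We now change the foliation. For each $W\in\cW$, discard the leaves that meet
$W$, all of which lie in $\overline W$. Fill $W$ instead with the surfaces
parallel to $\partial W$, omitting the center if $W$ is a ball. Near a point
outside $\cS$ the surfaces $\partial W$ have bounded curvature, so by $(**)$
only finitely many $W$ come near that point. Hence $\cS$ together with the
centers is a closed countable set, and we have a weak CMC foliation of its
complement. Let $\cF'$ be its maximal extension and $T$ its singular set.
Note that:
\begin{itemize}
\item $L_0$ is contained in a leaf of $\cF'$.
\item Each round leaf $\Sigma$ of $\cF'$ is either the boundary of some
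$W\in\cW$ or one of its parallel surfaces in $W$. In both cases
$W_\Sigma\subset W$.
\item $T$ consists of the centers and of the closed countable set
$T_0=T-\bigcup_{W\in\cW}W$.
\end{itemize}

\begin{assertion}\label{reeb}
If $W\in\cW$ and $\partial W$ is a sphere, then $\partial W$ meets $T_0$.
\end{assertion}

\begin{proof}
Otherwise $\partial W$ is a compact, simply connected leaf of $\cF'$. By
Lemma~\ref{plaque} and monodromy, it is a limit of other leaves $\Sigma_k$
that are normal graphs over it on the side away from $W$. By Hopf's theorem,
every immersed CMC sphere in $X$ is round~\cite{ho,ch}, so the $\Sigma_k$ are
round. For large $k$, the side of $\Sigma_k$ away from $W$ contains points of
$L_0$. Hence $W_{\Sigma_k}$ strictly contains $W$. This is impossible,
because $W_{\Sigma_k}$ lies in a member of $\cW$.
\end{proof}

\begin{assertion}\label{empty}
$T_0$ is empty.
\end{assertion}

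\begin{proof}
Otherwise, by Baire's theorem, $T_0$ has an isolated point $p$. Choose a
small $r$ with $B(p,3r)\cap T_0=\{p\}$. If $W\in\cW$ is a ball of radius less
than $r$ that meets $B(p,r)$, then $p\in\partial W$ by Assertion~\ref{reeb}.
There are at most two such balls, since they are disjoint. By $(**)$, only
finitely many members of $\cW$ meet $B(p,r)$. As $p$ is not a center, it
follows that $p$ is isolated in $T$, and that the round leaves of $\cF'$ have
bounded mean curvature near $p$.

Choose $R\leq1$ with $B(p,R)\cap T=\{p\}$. The leaves that meet
$\partial B(p,R/2)$ have bounded mean curvature, by compactness. Any other
leaf that meets $B(p,R/2)$ is contained in this ball, so it is round by item
2 of Theorem~\ref{isol}. Thus all leaves of $\cF'$ have bounded mean
curvature near $p$. By item 1 of Theorem~\ref{isol}, $\cF'$ extends across
$p$, contrary to $p\in T$.
\end{proof}

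By the two assertions, no member of $\cW$ is a ball. So there are no centers,
and $T$ is empty. Then $\cF'$ is a weak CMC foliation of $X$ with a leaf that
is not round, contradicting Corollary~\ref{nonsing}.\qed

\subsection*{Proof of item 3.}

All leaves are now known to be round. If their mean curvature is bounded near
$p\in\cS$, their closures form a weak CMC foliation near $p$; they cover a
neighborhood of $p$ by Lemma~\ref{plaque}. So each singular point is a limit
of spherical leaves whose radii tend to zero.

Suppose that there are three singular points. Then there are three balls
$B_1,B_2,B_3$, bounded by leaves, with disjoint closures. By $(*)$, the open
sides of leaves that contain $B_1$ and miss $B_2\cup B_3$ are nested. By
Lemma~\ref{plaque}, their union $W$ is again such a side, and $\partial W$ is
a limit of leaves with sides $W_k\supsetneq W$ converging to $W$. For large
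$k$, the centers of $B_2$ and $B_3$ lie outside $\overline{W_k}$. By $(*)$,
$W_k$ then misses $B_2$ and $B_3$, contradicting the maximality of $W$.\qed

\section{Regularity of CMC foliations.}
\label{secreg}

This section is needed only because the foliations in Theorem~\ref{main} are
not assumed to have locally bounded curvature. We use the following form of
De Giorgi's regularity theorem, due to Tamanini~\cite{ta}; see
also~\cite[Chapter 26]{ma}. Let $E_k$ be sets of finite perimeter in a ball
$B\subset\R^3$. Suppose that, for a fixed $C$ and all balls
$B_\rho\subset B$ of radius $\rho$,
\begin{equation}\label{eqalmost}
\Per(E_k;B_\rho)\leq\Per(F;B_\rho)+C\rho^3
\quad\mbox{whenever }F\triangle E_k\Subset B_\rho .
\end{equation}
If $E_k\to E$ in $L^1$ and points $x_k\in\partial E_k$ converge to a point
$x\in B$ of the reduced boundary of $E$, then the outer normals of $E_k$ at
$x_k$ exist for large $k$ and converge to that of $E$ at $x$.

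\begin{proposition}\label{reg}
Every CMC foliation of an open subset of $X$ is a weak CMC foliation.
\end{proposition}

\begin{proof}
Only the local bound on $|\sigma|$ requires proof. Let $\pi$ be the
continuous transverse coordinate of a foliation chart around a point $x$. Put
$P_t=\{\pi=t\}$ and $E_t=\{\pi<t\}$. Take a small ball $B'$ centered at $x$,
with closure in the chart. In $B'$ choose two closed balls of equal radius on
opposite sides of $P_{\pi(x)}$. They lie on opposite sides of $P_t$ for all
$t$ in an open interval $I$ containing $\pi(x)$. Slide each ball toward the
other until it first touches $P_t$. Comparison of mean curvatures gives a
constant $\Lambda$ with $2|H(P_t)|<\Lambda$ for all $t\in I$.

Choose a ball $B\Subset B'$ around $x$ with $\pi(\overline B)\subset I$. For
$t\in I$, let $F$ minimize
\[
\Per(F;B')+\Lambda|F\triangle E_t|
\]
among sets with $F\triangle E_t\subset\overline B$, where perimeter and
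volume are those of $X$. We claim that $F=E_t$ almost everywhere.

Suppose that $|F-E_t|>0$. Let $y$ maximize $\pi$ on the essential support of
$F-E_t$. Then $s=\pi(y)\in I$ and $s>t$. Let $u$ be the signed distance to
$P_s$, negative on $E_s$. Near $y$, set $g=u-d(\cdot,y)^4$ and
$\nu=\nabla g/|\nabla g|$. In a small neighborhood of $y$ we have
$|\dv\nu|<\Lambda$, the set $E_t$ is absent, and $u\leq0$ almost everywhere
on $F$. For small $\ve>0$, the part $G$ of $F\cap\{g>-\ve\}$ in this
neighborhood has positive volume and lies within distance $\ve^{1/4}$ of $y$.
For almost every such $\ve$, the divergence theorem on $G$ gives
\[
\Per(F-G;B')-\Per(F;B')\leq-\int_G\dv\nu<\Lambda|G| .
\]
Removing $G$ lowers $|F\triangle E_t|$ by $|G|$, so this contradicts
minimality. The same argument for the complements gives $|E_t-F|=0$ and
proves the claim.

Thus $E_t$ is a minimizer. Comparison with $E_t-B_\rho$ bounds its perimeter
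in $B_\rho$ by $C\rho^2$. In Euclidean or stereographic coordinates, the area
element of $X$ is the Euclidean one times a smooth positive factor, which
varies by $O(\rho)$ on $B_\rho$. Hence the sets $E_t$, $t\in I$, satisfy
(\ref{eqalmost}) with one constant.

If $x_k\to x$, then $E_{\pi(x_k)}\to E_{\pi(x)}$ in $L^1$, so the tangent
planes at $x_k$ converge to the tangent plane at $x$. Near $x$, the leaves
are therefore locally graphs of uniform size, with small gradient and bounded
mean curvature. Interior estimates for (\ref{eqcmc}) bound $|\sigma|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{al} A.~D. Alexandrov, A characteristic property of spheres,
{\it Ann. Mat. Pura Appl.} 58 (1962), 303--315.
\bibitem{cln} L.~Caffarelli, Y.~Y. Li and L.~Nirenberg, Some remarks on
singular solutions of nonlinear elliptic equations III, arXiv:1101.2833.
\bibitem{ch} S.-S. Chern, On surfaces of constant mean curvature in a
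three-dimensional space of constant curvature, in {\it Geometric Dynamics},
Lecture Notes in Math. 1007, Springer, 1983, 104--108.
\bibitem{cm} T.~H. Colding and W.~P. Minicozzi II, The space of embedded
minimal surfaces of fixed genus in a 3-manifold V; fixed genus,
{\it Ann. of Math.} 181 (2015), 1--153.
\bibitem{fs} D.~Fischer-Colbrie and R.~Schoen, The structure of complete
stable minimal surfaces in 3-manifolds of non-negative scalar curvature,
{\it Comm. Pure Appl. Math.} 33 (1980), 199--211.
\bibitem{hhw} R.~Haslhofer, O.~Hershkovits and B.~White, Moving plane method
for varifolds and applications, arXiv:2003.01505.
\bibitem{ho} H.~Hopf, {\it Differential Geometry in the Large}, Lecture Notes
in Math. 1000, Springer, 1983.
\bibitem{ma} F.~Maggi, {\it Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.
\bibitem{me} W.~H. Meeks III, The topology and geometry of embedded surfaces
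of constant mean curvature, {\it J. Differential Geom.} 27 (1988), 539--552.
\bibitem{handbook} W.~H. Meeks III, J.~P\'erez and A.~Ros, Stable constant
mean curvature surfaces, in {\it Handbook of Geometric Analysis}, No.~1,
International Press, 2008, 301--380.
\bibitem{limit} W.~H. Meeks III, J.~P\'erez and A.~Ros, Limit leaves of an
$H$ lamination are stable, {\it J. Differential Geom.} 84 (2010), 179--189.
\bibitem{local} W.~H. Meeks III, J.~P\'erez and A.~Ros, Local removable
singularity theorems for minimal laminations, arXiv:1308.6439.
\bibitem{mpr} W.~H. Meeks III, J.~P\'erez and A.~Ros, The classification of
CMC foliations of $\R^3$ and $\esf^3$ with countably many singularities,
arXiv:1401.2813.
\bibitem{mt} W.~H. Meeks III and G.~Tinaglia, Curvature estimates for
constant mean curvature surfaces, {\it Duke Math. J.} 168 (2019), 3057--3102.
\bibitem{ss} J.~E. Sampaio and E.~C. da Silva, CMC foliations on Euclidean
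spaces are minimal foliations, arXiv:2610.20406.
\bibitem{so} B.~Solomon, On foliations of $\R^{n+1}$ by minimal
hypersurfaces, {\it Comment. Math. Helv.} 61 (1986), 67--83.
\bibitem{ta} I.~Tamanini, Boundaries of Caccioppoli sets with
H\"older-continuous normal vector, {\it J. Reine Angew. Math.} 334 (1982),
27--39.
\bibitem{ye} R.~Ye, Constant mean curvature foliation: singularity structure
and curvature estimate, {\it Pacific J. Math.} 174 (1996), 569--587.
\end{thebibliography}

\end{document}
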